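\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\NB}{\mathrm{NB}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Characteristic polynomials of random truncations: duality and edge asymptotics for arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

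\begin{abstract}
We consider the moments $\E|\det(x-A)|^{\gamma}$ of truncated Haar distributed orthogonal, unitary and symplectic matrices, for every complex $\gamma$ for which they exist. We extend the duality known for even integer $\gamma$ to this whole range. For $\gamma>0$ the dual object is the extinction time of a birth and death chain, which plays the role of the smallest eigenvalue of a Jacobi ensemble of non-integer size $\gamma/2$. We deduce asymptotics with an exponentially small error in the bulk, asymptotics valid uniformly through the spectral edge, and asymptotics at weak non-unitarity. The three Ginibre ensembles are included as limiting cases.
\end{abstract}
\maketitle

\section{Introduction and main results}

Moments of a random characteristic polynomial with a general exponent determine the law of its log-modulus. They underlie the Keating--Snaith conjectures \cite{KS} and the construction of multiplicative chaos measures from random matrices \cite{BDHK,CL}. For even integer exponents they can often be computed from a duality, in which the exponent becomes the size of a second random matrix. Other exponents have required different methods, and in the non-Hermitian setting these have so far been largely confined to the bulk of the spectrum. In this paper we show that for truncations the duality itself extends to arbitrary exponents.

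Let $\mathbb{F}$ be the real numbers, the complex numbers or the quaternions, and let $\beta=1,2,4$ be its real dimension. Let $U$ be a Haar distributed $N\times N$ unitary matrix over $\mathbb{F}$, so that $U$ belongs to $\mathrm{O}(N)$, $\mathrm{U}(N)$ or $\mathrm{Sp}(2N)$. Its upper left $M\times M$ block $A$, with $1\le M<N$, is called a \emph{truncation} \cite{ZS}. We study
\begin{equation}
R_\gamma(x)=\E\,|\det(xI_M-A)|^{\gamma},\qquad x\in\mathbb{F},\quad |x|<1,
\end{equation}
where $|\det|$ is the product of the singular values. By invariance $R_\gamma(x)$ depends only on $|x|$. For real $\gamma$ it is finite exactly when $\gamma>-\beta$, see Lemma \ref{lem:mobius}. Throughout we write
\begin{equation}\label{params}
\theta=\frac\beta2,\quad \beta'=\frac4\beta,\quad a=\frac\gamma2,\quad \kappa=N-M,\quad \mu=\frac MN,\quad c=\frac a\theta,\quad b=\kappa+1+\frac{a-1}{\theta}.
\end{equation}
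At the origin, $|\det A|^2$ is a product of independent Beta variables, and \cite[Lemma 4.1]{SS}
\begin{equation}\label{R0}
R_\gamma(0)=\frac{\Pi_M(a)\,\Pi_\kappa(a)}{\Pi_N(a)},\qquad \Pi_n(a)=\prod_{j=1}^n\frac{\Gamma(\theta j+a)}{\Gamma(\theta j)}.
\end{equation}

Serebryakov and Simm \cite[Theorem 1.1]{SS} proved a duality for $a=k\in\mathbb{N}$, the case $\beta=2$ going back to \cite{FK}. After the substitution $\lambda_i=1-(1-|x|^2)t_i$ in their integral, it reads
\begin{equation}\label{SSdual}
R_{2k}(x)=R_{2k}(0)\,(1-|x|^2)^{-kb}\;\PP\big(\lambda_{\min}>|x|^2\big).
\end{equation}
Here $\lambda_{\min}$ is the smallest point of the Jacobi ensemble with density proportional to
\begin{equation}\label{jacobi}
\prod_{i=1}^k\lambda_i^M(1-\lambda_i)^{\kappa}\,|\Delta(\lambda)|^{\beta'},\qquad \lambda\in[0,1]^k,
\end{equation}
and $\Delta$ is the Vandermonde determinant. To state our extension, define
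\begin{equation}\label{rates}
B_j(t)=\frac{\theta(j+c)(j+b)}{1-t},\qquad D_j(t)=\frac{\theta j(M+1-j)}{t},
\end{equation}
and consider on $0<t<1$ the linear system
\begin{equation}\label{ode}
\frac{dq_j}{dt}=B_j(q_{j+1}-q_j)+D_j(q_{j-1}-q_j),\qquad q_j(0+)=1,\qquad 0\le j\le M,
\end{equation}
with $q_{M+1}=0$. It has a unique solution, which is entire in $a$ (Lemma \ref{lem:ode}). We put $Q(t)=Q(t;a)=q_0(t)$.

\begin{theorem}\label{th:dual}
For $\beta\in\{1,2,4\}$, $N>M\geq1$, $|x|<1$ and $\re\gamma>-\beta$, we have
\begin{equation}\label{dual}
R_\gamma(x)=R_\gamma(0)\,(1-|x|^2)^{-ab}\,Q(|x|^2).
\end{equation}
If $\gamma>0$ then $Q(t)=\PP(\Lambda>t)$. Here $\Lambda$ is the absorption time at $0$ of the chain on $\{0,\dots,M+1\}$ that starts from $M+1$ at $t=0$ and jumps from $n\ge1$ to $n-1$ at rate $B_{n-1}(t)$ and to $n+1$ at rate $D_n(t)$.
\end{theorem}

For $\gamma=2k$, comparison with \eqref{SSdual} shows that $\Lambda$ has the law of $\lambda_{\min}$. In \eqref{ode}, however, $k$ is only a parameter, and it may be fractional, negative or complex.

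We next turn to asymptotics. The eigenvalues of $A$ fill the disc of radius $\sqrt\mu$, and the position of $t=|x|^2$ relative to its edge is measured by
\begin{equation}\label{fsigma}
f=M+1-(N+1)t,\qquad \sigma^2=(N+1)\,t(1-t).
\end{equation}
Inside the disc, the explicit factors in \eqref{dual} give the moment to exponential accuracy, whatever the relative size of $M$ and $N$.

\begin{theorem}\label{th:bulk}
For each compact subset of $\{\re\gamma>-\beta\}$ there are $C,\eta,M_0>0$ such that, for $\gamma$ in this set, $N>M\ge M_0$ and $f\ge0$,
\begin{equation}
\left|\frac{R_\gamma(x)}{R_\gamma(0)\,(1-|x|^2)^{-ab}}-1\right|\le C\exp\Big(-\eta\,\frac{f^2}{\sigma^2+f}\Big).
\end{equation}
\end{theorem}

To describe the edge, let $a>0$ and consider the diffusion
\begin{equation}\label{sde}
dX_r=\big(a+\theta X_r(X_r-r)\big)\,dr+\sqrt{2\theta X_r}\,dW_r,\qquad r\ge s,\quad X_s=0.
\end{equation}
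Let $F_a(s)$ be the probability that $X$ does not reach $+\infty$ in finite time. With $G$ the Barnes function, we also set $\omega=\frac a2+\frac{a(a-1)}{\beta}$ and
\begin{equation}\label{consts}
C_1(a)=\frac{2^{-\omega}(2\pi)^{a}\,G(\frac12)}{G(a+\frac12)G(a+1)},\quad
C_2(a)=\frac{(2\pi)^{a/2}}{G(a+1)},\quad
C_4(a)=\frac{(2\pi)^{a/2}\,G(\frac32)}{G(\frac a2+1)G(\frac a2+\frac32)}.
\end{equation}

\begin{theorem}\label{th:edge}
The function $a\mapsto F_a(s)$ extends analytically to $\re a>-\theta$. Fix $S>0$ and let $\min(M,N-M)\to\infty$. Then
\begin{equation}\label{edge}
R_\gamma(x)=C_\beta(a)\,M^{\omega}\mu^{aM}\left(\frac{1-\mu}{1-|x|^2}\right)^{a\kappa}\left(\frac{\sqrt{1-\mu}}{1-|x|^2}\right)^{2\omega}\big(F_a(s_x)+o(1)\big),
\end{equation}
where $s_x=\sqrt M\,\frac{\mu-|x|^2}{\mu\sqrt{1-\mu}}$. This holds uniformly for all $x$ with $s_x\ge-S$ and for $\gamma$ in compact subsets of $\re\gamma>-\beta$.
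\end{theorem}

The range of $x$ contains the closed disc of radius $\sqrt\mu$, and the theorem covers the regime of strong non-unitarity $\mu\to\tilde\mu\in(0,1)$ as well as $\mu\to0$ and $\mu\to1$. We shall see that $F_a(s)\to1$ as $s\to\infty$ and that $F_a(s)>0$ for $a>0$. For $k\in\mathbb{N}$, $F_k$ is the distribution function of the largest point of the Gaussian ensemble with density proportional to $\prod_{i\le k}e^{-\xi_i^2/2}|\Delta(\xi)|^{\beta'}$. Thus \eqref{edge} contains \cite[Theorem 1.3]{SS}.\footnote{The exponent $Mk(1-\mu^{-1})$ in the arXiv statement of that theorem should be $Mk(\mu^{-1}-1)$, as in its proof.}

In the regime of weak non-unitarity $\kappa$ is fixed and the limiting process is discrete. For $a>0$, consider the chain on $\{0,1,2,\dots\}$ that starts from $0$ at time $v>0$ and at time $r\ge v$ jumps from $j$ to $j+1$ at rate $\theta(j+c)(j+b)/r$ and to $j-1$ at rate $\theta j$. Let $\widetilde F_{a,\kappa}(v)$ be the probability that it does not explode.

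\begin{theorem}\label{th:weak}
The function $a\mapsto\widetilde F_{a,\kappa}(v)$ extends analytically to $\re a>-\theta$. For fixed $\kappa\ge1$ and $v>0$, and $|x|^2=1-v/M$, we have
\begin{equation}
R_\gamma(x)=\Pi_\kappa(a)\,(\theta v)^{-a\kappa}\left(\frac Mv\right)^{2\omega}\big(\widetilde F_{a,\kappa}(v)+o(1)\big),\qquad M\to\infty,
\end{equation}
uniformly for $\gamma$ in compact subsets of $\re\gamma>-\beta$.
\end{theorem}

For $a=k$ the function $\widetilde F_{k,\kappa}$ is the Laguerre largest eigenvalue distribution of \cite[Theorem 1.4]{SS}. Since Theorems \ref{th:bulk} and \ref{th:edge} are uniform in $N$, they also apply to the Ginibre ensembles.

\begin{corollary}\label{cor:gin}
Let $Z$ be an $M\times M$ matrix of independent isotropic Gaussians in $\mathbb{F}$ with $\E|Z_{ij}|^2=1/M$. As $M\to\infty$, uniformly for $\gamma$ in compact subsets of $\re\gamma>-\beta$ and for $x\in\mathbb{F}$ with $\sqrt M(1-|x|^2)\ge-S$,
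\begin{equation}
\E|\det(x-Z)|^\gamma=C_\beta(a)\,M^\omega e^{aM(|x|^2-1)}\Big(F_a\big(\sqrt M(1-|x|^2)\big)+o(1)\Big).
\end{equation}
For $|x|\le1$ we also have $\E|\det(x-Z)|^\gamma=e^{aM|x|^2}\,\E|\det Z|^\gamma\,\big(1+O(e^{-\eta M(1-|x|^2)^2})\big)$.
\end{corollary}

\begin{remark}
For truncations, the closest earlier work is that of Dea\~no, McLaughlin, Molag and Simm \cite{DMMS}, which treats $\beta=2$ by Riemann--Hilbert methods. They obtain \eqref{edge} for $\re\gamma>-2$ and $|x|\le\sqrt{\tilde\mu}-\delta$, with error $O(1/M)$, and leave the edge at strong non-unitarity open. They also express the $\beta=2$ limit of Theorem \ref{th:weak} through Painlev\'e V, following \cite{DS}. To our knowledge Theorem \ref{th:dual}, the exponential error in Theorem \ref{th:bulk}, and the edge asymptotics for general $\gamma$ are new for all three $\beta$. So are Theorem \ref{th:weak} and the leading bulk asymptotics for general $\gamma$ when $\beta\in\{1,4\}$.
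\end{remark}

\begin{remark}
For the complex Ginibre ensemble the bulk asymptotics are due to Webb and Wong \cite{WW}; see \cite{DS} for even moments at the edge and \cite{BEG} for the associated orthogonal polynomials there. The real bulk formula was conjectured in \cite{SS2} and proved for integer $\gamma$ by Kivimae \cite{Ki}. Cipolloni and Landon \cite{CL} proved it for $\re\gamma\ge0$ and $\operatorname{Im}\gamma$ small, with error $O(M^{-\epsilon})$, as part of a result on several points and general i.i.d.\ entries. Corollary \ref{cor:gin} concerns one point and Gaussian entries, but it reaches the full half-plane of exponents, the edge, and $\beta=4$. We do not treat points outside the disc beyond the edge scale, or non-real $x$ when $\beta=1$.
\end{remark}

\begin{remark}
Tridiagonal differential systems for Selberg integrals go back to Davis \cite{Da} and Aomoto \cite{Ao}, see \cite{FR}, and \eqref{ode} is of this type. What matters here is that its size does not depend on $k$ and that it is a Kolmogorov equation. The description of $F_a$ by an explosion probability is a finite size analogue of the soft edge results of \cite{RRV,BV}.
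\end{remark}

The paper is organised as follows. Section \ref{sec:dual} proves Theorem \ref{th:dual}. Section \ref{sec:bound} contains the main estimate, a bound on the solution of \eqref{ode} for complex $a$ that is uniform in $M$ and $N$. In Section \ref{sec:asym} we treat $a>0$ probabilistically and use that bound to continue the results to complex $a$.

\section{Selberg integrals and the duality for general exponents}\label{sec:dual}

In this section we derive \eqref{ode} for integer $a$ by integration by parts, and then remove the integrality with Carlson's theorem.

\begin{lemma}\label{lem:ode}
For every $a\in\mathbb{C}$ the problem \eqref{ode} has a unique solution. It is a power series in $t$ whose coefficients are polynomials in $a$, and it converges for $|t|<1$, locally uniformly in $a$.
\end{lemma}
\begin{proof}
Write the system as $dq/dt=t^{-1}\mathbf{D}q+(1-t)^{-1}\mathbf{B}q$. The matrix $\mathbf{D}$ is a Markov generator independent of $a$, so $\|(n-\mathbf{D})^{-1}\|\le1/n$ in the maximum norm. The Taylor coefficients are given by $q^{(0)}=(1,\dots,1)$ and $(n-\mathbf{D})q^{(n)}=\mathbf{B}\sum_{m<n}q^{(m)}$. They are polynomials in $a$, and the series is majorised by $(1-t)^{-\|\mathbf{B}\|}$. Since $\mathbf{D}$ generates contractions, the difference $r$ of two solutions satisfies $\|r(t)\|\le(1-t)^{-\|\mathbf{B}\|}\|r(t_0)\|$ for $0<t_0<t$. Letting $t_0\to0$ gives $r=0$.
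\end{proof}

\begin{lemma}\label{lem:int}
For $a=k\in\mathbb{N}$ we have $Q(t)=\PP(\lambda_{\min}>t)$ in the ensemble \eqref{jacobi}.
\end{lemma}
\begin{proof}
Put $\vartheta=1/\theta$, $y_i=(1-\lambda_i)/\lambda_i$ and $T=(1-t)/t$. The event becomes $y\in[0,T)^k$, and the weight becomes
\[
W=W_0\prod_i(1+y_i)^{-L},\qquad W_0=|\Delta(y)|^{2\vartheta}\prod_iy_i^\kappa,\qquad L=N+2+2\vartheta(k-1).
\]
For small $z$ let $u_i=(1-zy_i)^{-1}$, $\Phi=\prod_iu_i^\vartheta$ and
\[
I(T,z)=\int_{[0,T]^k}W\Phi\,dy=\sum_{j\ge0}I_j(T)z^j .
\]
With $\cD=z\partial_z$ and $\Sigma=\sum_i(u_i-1)$, we have $\cD\Phi=\vartheta\Sigma\Phi$ and $\cD^2\Phi=\vartheta\big(\vartheta\Sigma^2+\sum_i(u_i^2-u_i)\big)\Phi$. Using $(y_iu_i-y_ju_j)/(y_i-y_j)=u_iu_j$, we find
\begin{align*}
\sum_i\partial_{y_i}(y_iW_0\Phi)&=W_0\,(kb+\cD)\Phi,\\
\sum_i\partial_{y_i}(y_iu_iW_0\Phi)&=W_0\Phi\Big[\sum_iu_i^2+\vartheta\Big(\sum_iu_i\Big)^2+(\kappa-\vartheta)\sum_iu_i\Big]=\theta W_0\,(\cD+c)(\cD+b)\Phi .
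\end{align*}
Now $y_i^2u_i=(y_iu_i-y_i)/z$ and $\sum_iy_iu_i\Phi=\theta z^{-1}\cD\Phi$. Since $\theta cb=kb$ and $b+c-\vartheta-L=-M-1$, these identities combine to give
\[
\sum_i\partial_{y_i}\big(y_i(1+y_i)u_iW\Phi\big)=\theta W\big[(\cD+c)(\cD+b)-z^{-1}\cD(M+1-\cD)\big]\Phi .
\]
Integrated over $[0,T]^k$, the left side is $T(1+T)(1-zT)^{-1}\partial_TI$. Comparing coefficients of $z^j$,
\begin{equation}\label{Ij}
T(1+T)\,\partial_TI_j=Y_j-TY_{j-1},\qquad Y_j=\theta\big[(j+c)(j+b)I_j-(j+1)(M-j)I_{j+1}\big],
\end{equation}
with $Y_{-1}=0$. Define $n_0=I_0(\infty)$ and $n_{j+1}=n_j\frac{(j+c)(j+b)}{(j+1)(M-j)}$ for $j<M$. Put $q_j=I_j/n_j$ for $j\le M$ and $q_{M+1}=0$. As $T(1+T)\partial_T=-(1-t)\partial_t$, equation \eqref{Ij} is the differential equation in \eqref{ode}.

It remains to check the initial condition. For $j\le M$ the coefficient of $z^j$ in $\Phi$ is $O(\prod_i\lambda_i^{-M})$, so $q_j(0+)$ exists and is finite. Then $t\,dq_j/dt$ tends to $\theta j(M+1-j)(q_{j-1}(0+)-q_j(0+))$, and this limit must vanish because $q_j$ is bounded. Hence $q_j(0+)=q_0(0+)=1$.
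\end{proof}

The next lemma uses the classical quasi-invariance of Haar measure under M\"obius maps \cite{Hua}.

\begin{lemma}\label{lem:mobius}
Let $\rho=\theta(N+1)-1$. For $-1<x<1$ and $\re\gamma>-\beta$,
\begin{equation}\label{mobius}
R_\gamma(x)=(1-x^2)^{M(\rho+2a)}\,\E\Big[|\det A|^{2a}\,|\det(I_M+xA)|^{-2(\rho+a)}\Big].
\end{equation}
For real $\gamma\le-\beta$ both sides are infinite.
\end{lemma}
\begin{proof}
Let $\mathsf{C}=\mathrm{diag}((1-x^2)^{-1/2}I_M,I_\kappa)$ and $\mathsf{S}=\mathrm{diag}(x(1-x^2)^{-1/2}I_M,0)$. Put $T_U=(\mathsf{S}U+\mathsf{C})^{-1}$ and $\hat U=(\mathsf{C}U+\mathsf{S})T_U$. Since $\mathsf{C}^2-\mathsf{S}^2=I$, we have $I-\hat V^\dagger\hat U=T_V^\dagger(I-V^\dagger U)T_U$ for unitary $U,V$. So $U\mapsto\hat U$ maps the group to itself, with inverse obtained by changing $x$ to $-x$, and $\hat U^\dagger d\hat U=T_U^\dagger(U^\dagger dU)T_U$.

The map $\xi\mapsto T^\dagger\xi T$ on anti-Hermitian matrices has Jacobian $|\det T|^{2\rho}$, as one sees by taking $T$ diagonal and using the singular value decomposition. Here $|\det T_U|=(1-x^2)^{M/2}/|\det(I_M+xA)|$. The upper left block of $\hat U$ is $\hat A=(A+x)(I_M+xA)^{-1}$, and $\hat A-x=(1-x^2)A(I_M+xA)^{-1}$. Changing variables gives \eqref{mobius}. Since $|\det(I_M+xA)|$ is bounded above and below, the range of finiteness is that of \eqref{R0}.
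\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dual}]
We may take $x$ real. Insert
\[
\log|\det(I_M+xA)|=-\sum_{n\ge1}\frac{(-x)^n}{n}\re\operatorname{Tr}A^n
\]
into \eqref{mobius}. This shows that $R_\gamma(x)$ is a convergent power series on $|x|<1$, and that each coefficient has the form $\E[|\det A|^{2a}P(a,A)]$ with $P$ a polynomial. By Lemma \ref{lem:ode}, each Taylor coefficient of the right side of \eqref{dual} is $\E|\det A|^{2a}$ times a polynomial in $a$.

Since $|\det A|\le1$, the difference of two corresponding coefficients is analytic in $\re a>-\theta$ and grows at most polynomially in $\re a\ge0$. It vanishes at every positive integer by \eqref{SSdual} and Lemma \ref{lem:int}. By Carlson's theorem it vanishes identically, which proves \eqref{dual}.

For $a>0$ we have $b,c>0$, so the chain $n_t$ in the statement is well defined. It satisfies
\[
\frac{d}{dt}\PP(n_t>j)=D_j\,\PP(n_t=j)-B_j\,\PP(n_t=j+1).
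\]
Thus $q_j=\PP(n_t>j)$ solves \eqref{ode}, and $Q(t)=\PP(\Lambda>t)$ by uniqueness.
\end{proof}

\section{A uniform bound for complex exponents}\label{sec:bound}

Fix $S\ge1$ and a compact set of $a$ in $\re a>-\theta$, so that $\re c$ is bounded away from $-1$. Implied constants depend only on these data and on $\beta$, and $M$ is large in terms of them. We use the time $\tau=\log\frac t{1-t}$ and denote $d/d\tau=t(1-t)\,d/dt$ by a dot.

Put $p_j=1-q_j$ for $j\le M$ and $p_j=1$ for $j>M$, and write $\nabla^\pm g_j=g_{j\pm1}-g_j$. Then for all $j\ge0$,
\begin{equation}\label{peq}
\dot p_j=(\cL p)_j:=\sB_j\nabla^+p_j+\sD_j\nabla^-p_j,\qquad \sB_j=\theta t(j+c)(j+b),\quad \sD_j=\theta(1-t)j(M+1-j).
\end{equation}
With $f$ and $\sigma$ as in \eqref{fsigma}, we call a time \emph{admissible} if $f\ge-S\sigma$. We define
\[
\ell=\sqrt{1+\sigma^2},\qquad s=\frac f\ell,\qquad y_j=\frac{j-f}{\ell},\qquad \nu=\ell(1+s_+).
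\]
For a small constant $\lambda>0$, depending only on $\beta$ and $S$, let
\[
w_j=\frac1{\cosh\lambda y_j},\qquad \psi_j=\frac{1+\tanh\lambda y_j}{2}=\frac12e^{\lambda y_j}w_j .
\]
The goal of this section is to show that $p$ is a front of width $\ell$ located at $j=f$.

\begin{proposition}\label{prop:front}
At all admissible times, $|p_j-\psi_j|\lesssim w_j$ for all $j\ge0$. In particular $|Q|\lesssim1$.
\end{proposition}

For $j\gg\ell$ we can take absolute values in \eqref{peq} and use a maximum principle. For $j\lesssim\ell$ this would lose essential cancellations, and we compare instead with an exactly solvable linear chain.

We start with some properties of the scales. For $\tau'\le\tau$, a prime on a function of time denotes its value at $\tau'$, and
\[
\dd=\int_{\tau'}^\tau\nu,\qquad \alpha=\alpha(\tau,\tau')=\exp\Big(-\theta\int_{\tau'}^\tau f\Big).
\]

\begin{lemma}\label{lem:scales}
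The ratio $f/\sigma$ is decreasing, so the admissible times form an interval $(-\infty,\tau_*]$. On this interval the following hold.
\begin{enumerate}
\item[(i)] We have $s\ge-S$ and $\sigma^2/(2\ell)\le-\dot s\le\ell+|s|/2$. For fixed $s_1$ and $M\ge M_0(s_1)$, we have $-\dot s\gtrsim\ell$ whenever $s\le s_1$, with a constant independent of $s_1$.
\item[(ii)] We have $t\kappa\lesssim\sigma^2$, $t\nu\lesssim\sigma^2$ and $\ell^2\lesssim(1-t)(M+1)$.
\item[(iii)] If $X$ is a fixed monomial in $t,1-t,\ell^{\pm1},\nu^{\pm1}$ and $\epsilon>0$ is fixed, then $e^{-\epsilon\dd}\lesssim X'/X\lesssim e^{\epsilon\dd}$. Moreover $e^{-\theta\dd}\le\alpha\lesssim e^{-\theta\dd/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\dot f=-\sigma^2$, $(\sigma^2)^{\displaystyle\cdot}=(1-2t)\sigma^2$ and
\begin{equation}\label{ident}
t\kappa=\sigma^2-tf,\qquad (1-t)(M+1)=\sigma^2+(1-t)f .
\end{equation}
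Hence $\sigma^2+\frac12(1-2t)f=\frac12[t\kappa+(1-t)(M+1)]\ge\frac12\sigma^2$. This gives the monotonicity of $f/\sigma$ and
\[
-\dot s=\sigma^2\ell^{-3}\big[1+\sigma^2+\tfrac12(1-2t)f\big]\ge\sigma^2/(2\ell).
\]
The upper bound follows from $|\dot\ell/\ell|\le\frac12$.

If $t\ge\frac12$ then $1\le\kappa\le2\sigma^2+S\sigma$, so $\sigma\gtrsim1$. If $t\le\frac12$ then $2\sigma^2+f\ge M+1$, so $\sigma\ge1$ when $s\le s_1$ and $M$ is large. Thus $\sigma\gtrsim1$ whenever $s\le s_1$ or $t\ge\frac12$, and (i) follows.

For (ii), \eqref{ident} gives $t\kappa\le\sigma^2$ if $f\ge0$, and $t\kappa\le\sigma^2+S\sigma\lesssim\sigma^2$ otherwise. Consequently $t\lesssim\sigma^2$ and $t\ell\lesssim\sigma^2$, while $tf_+\le\sigma^2$ by \eqref{ident}. Next, $(N+1)t\le M+1+S\sqrt{(N+1)t}$ implies $\sigma^2\lesssim(1-t)(M+1)$. The bound $1\lesssim(1-t)(M+1)$ follows from this if $t\ge\frac12$ and is trivial otherwise.

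For (iii), note that $|\dot X/X|\lesssim\ell=\nu/(1+s_+)$, so $|\dot X/X|\le\epsilon\nu$ once $s$ exceeds a constant. Also $f\le\nu$ always, and $f\ge\nu/2$ for $s\ge1$. By (i), the integrals of $\ell$, $\nu$ and $|f|$ over the times at which $s$ is below a constant are bounded.
\end{proof}

For $0\le j\le M$, writing $y=y_j$, we set
\[
P_+=t(j+\kappa)=\sigma^2+t\ell y,\qquad P_-=(1-t)(M+1-j)=\sigma^2-(1-t)\ell y .
\]
Then $\sD_j=\theta jP_-$, and $\sB_j=\theta jP_+(1+O(1/j))$ for $j\ge1$. It follows that
\begin{equation}\label{Bbounds}
|\sB_j-\theta jP_+|\lesssim P_+,\qquad |\sB_j|-\re\sB_j\lesssim\frac{P_+}{j+1},\qquad P_+\le\ell^2(1+|y|),\qquad |\dot y|\le\ell+|y|,
\end{equation}
and these bounds also hold at $j=0$.

\begin{lemma}\label{lem:super}
If $\lambda$ is small enough, there are $c_0,C_0>0$ such that for $\ell\le j\le M$,
\begin{align}
|\sB_j|w_{j+1}+\sD_jw_{j-1}-(\re\sB_j+\sD_j)w_j-\dot w_j&\le-(c_0j-C_0\ell)(1+|y_j|)w_j,\label{super1}\\
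|(\cL\psi)_j-\dot\psi_j|&\le C_0\,j(1+|y_j|)w_j.\label{super2}
\end{align}
\end{lemma}
\begin{proof}
We have $|\nabla^\pm w_j|\lesssim w_j/\ell$. By \eqref{Bbounds}, the left side of \eqref{super1} equals $\theta jw_j\Omega+O(\ell(1+|y|)w_j)$, where $\Omega=(P_+\nabla^+w_j+P_-\nabla^-w_j)/w_j$.

Let $\delta=\lambda/\ell$ and $\Theta=\tanh\lambda y$. The addition formula for $\cosh$ gives $w_{j\pm1}/w_j=\chi\,(1\mp\Theta\tanh\delta)$, with $\chi=1+\delta^2(\Theta^2-\frac12)+O(\delta^4)$. Since $P_+-P_-=\ell y$,
\[
\Omega=(P_++P_-)(\chi-1)-\chi\,\ell y\,\Theta\tanh\delta\le(P_++P_-)(\chi-1)-\tfrac12\lambda y\Theta .
\]
If $\lambda|y|\ge\frac12$, the first term is at most $\lambda^2(2+|y|)$ and the second at most $-\lambda|y|/5$. So $\Omega\le-\lambda|y|/10$ for small $\lambda$. If $\lambda|y|\le\frac12$, then $\Theta^2\le\frac14$ and
\[
\Omega\le-\tfrac18\lambda^2\big[(P_++P_-)\ell^{-2}+2y^2\big].
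\]
The bracket is at least $\frac14$, because $P_++P_-\ge\max(1,2\sigma^2-\ell|y|)$. In both cases $-\Omega\gtrsim1+|y|$, which proves \eqref{super1}.

For \eqref{super2}, write $P_+\nabla^+\psi+P_-\nabla^-\psi=P_+(\nabla^+\psi+\nabla^-\psi)-\ell y\nabla^-\psi$. Then use \eqref{Bbounds} together with $|\nabla^\pm\psi|\lesssim w/\ell$, $|\nabla^+\psi+\nabla^-\psi|\lesssim w/\ell^2$ and $|\dot\psi|\lesssim|\dot y|w$.
\end{proof}

We now treat the region near $j=0$.

\begin{lemma}\label{lem:volterra}
Let $\lambda$ be small enough and fix $K\ge1$. Let $\tau$ be admissible, and suppose that $|p_i(\tau')|\le\mathcal{U}(\tau')e^{\lambda i/\ell'}$ for all $i\ge0$ and $\tau'\le\tau$. Then for $j\le K\ell$, with a constant depending also on $K$,
\begin{equation}\label{volterra}
|p_j(\tau)|\lesssim\int_{-\infty}^\tau\left[\frac{|\dot s'|}{1+s'_+}+\frac{\nu'\,e^{-\theta\dd/8}(1+\dd^{-1/2})}{(1+s'_+)^{1/2}}\right]\mathcal{U}(\tau')\,d\tau' .
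\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: the linear chain.} Put $r_+=\theta t\kappa$ and $r_-=\theta(1-t)(M+1)$, so that $r_--r_+=\theta f$. Split $\cL=\cL^0+\mathcal{E}$, where
\begin{align*}
(\cL^0g)_i&=r_+(i+c)\nabla^+g_i+r_-\,i\,\nabla^-g_i,\\
(\mathcal{E}g)_i&=\theta t(i+c)(i+b-\kappa)\nabla^+g_i-\theta(1-t)\,i^2\,\nabla^-g_i .
\end{align*}
Define
\[
H=\int_{\tau'}^\tau r_+(u)\alpha(u,\tau')\,du,\qquad h=1+H,\qquad \varpi=\frac\alpha h,\qquad m=j\alpha .
\]
Then $h-\alpha=\int_{\tau'}^\tau r_-(u)\alpha(u,\tau')\,du$, so $0<\varpi<1$. In both integrals we take $\int_{\tau'}^u\nu$ as the variable and apply Lemma \ref{lem:scales}(ii) and (iii). Applying (iii) also to $m\le K\ell\alpha$, we obtain
\begin{equation}\label{hbounds}
H\lesssim\frac{\sigma'^2}{\nu'}\le\ell',\qquad h-\alpha\gtrsim\frac{\ell'^2}{\nu'}\min(\dd,1),\qquad m\lesssim\ell'e^{-\theta\dd/4}.
\end{equation}
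The first constant depends only on $\beta$ and $S$. We choose $\lambda$ so small that $z_0=e^{\lambda/\ell'}$ satisfies $H(z_0^2-1)\le\frac12$.

The propagator of $\cL^0$ is given by Kendall's formula \cite{Ke}. With $\zeta=1-z$, define $\cP_i=\cP_{ji}(\tau,\tau')$ by
\[
\Phi(z)=\sum_{i\ge0}\cP_iz^i=\Big(1-\frac{\alpha\zeta}{1+H\zeta}\Big)^j(1+H\zeta)^{-c}.
\]
From $\partial_{\tau'}\alpha=\theta f'\alpha$ and $\partial_{\tau'}H=\theta f'H-r_+'$ we get $\partial_{\tau'}\Phi=\zeta(\theta f'+r'_+\zeta)\partial_\zeta\Phi+cr'_+\zeta\Phi$. This says that $\partial_{\tau'}\cP=-\cP\cL^0(\tau')$, for any complex $c$. At $\tau'=\tau$ we have $\cP_i=\delta_{ij}$. As $\tau'\to-\infty$ we have $\alpha,H\to0$ and $p_0(\tau')\to0$. Therefore
\begin{equation}\label{duhamel}
p_j(\tau)=\int_{-\infty}^\tau\sum_i\cP_i\,(\mathcal{E}p)_i(\tau')\,d\tau' .
\end{equation}

\emph{Step 2: summation by parts.} Expanding $\Phi=\big(1-\varpi+\varpi z/(1+H\zeta)\big)^j(1+H\zeta)^{-c}$ gives
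\[
\cP_i=\sum_l\Bin_l\,\NB_{l+c}(i-l),\qquad \Bin_l=\binom jl\varpi^l(1-\varpi)^{j-l},\qquad \NB_r(n)=\frac{(r)_n}{n!}\frac{H^n}{h^{n+r}} .
\]
Let $V_i=i\cP_i$. The generating function of $V_{i+1}-V_i$ is $\zeta\,\partial_z\Phi$. Since $\Phi$ depends only on $\alpha\zeta$ and $H\zeta$, this equals $-(\frac\varpi h\partial_\varpi+H\partial_h)\Phi$ in the variables $(\varpi,h)$. Hence
\[
V_{i+1}-V_i=-\sum_l\Bin_l\,\NB_{l+c}(i-l)\,\Xi_{l,i-l},\qquad \Xi_{l,n}=\frac1h\Big[\frac{l-j\varpi}{1-\varpi}+n-(l+c)H\Big].
\]
For $i\ge1$ the coefficients of $\mathcal{E}$, divided by $i$, are $O(i)$ and have bounded increments. At $i=0$ they are $O(t)$. Summing by parts, we obtain
\begin{align}
\frac1{\mathcal{U}(\tau')}\Big|\sum_i\cP_i(\mathcal{E}p)_i\Big|&\lesssim t'|\cP_0|+\sum_{i\ge1}z_0^i\big(|V_i|+i|V_i-V_{i-1}|\big)\notag\\
&\lesssim t'|\cP_0|+\sum_{l\ge0}\sum_{i\ge1}i\,z_0^i\,\Bin_l\,|\NB_{l+c}(i-l)|\,\big(1+|\Xi_{l,i-l}|\big).\label{sbp}
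\end{align}

\emph{Step 3: estimating the sum.} Since $\re c$ is bounded away from $-1$, uniformly in $l\ge1$ and $n\ge0$ we have
\begin{equation}\label{NBabs}
\frac{|\NB_{l+c}(n)|}{\NB_{l+\re c}(n)}=\prod_{u=0}^{n-1}\Big(1+\frac{(\operatorname{Im}c)^2}{(l+u+\re c)^2}\Big)^{1/2}\lesssim1 .
\end{equation}
For $l=0$ we use $i\,\NB_c(i)=cH\,\NB_{c+1}(i-1)$ and $\Bin_0\,j\varpi/(1-\varpi)=\Bin_1\le1$. These terms of \eqref{sbp} are then bounded by a constant times
\[
H\sum_n\NB_{1+\re c}(n)\,z_0^n(1+n/h)\lesssim H .
\]
Also $|\cP_0|\le h^{-\re c}\le h$. By \eqref{hbounds} and Lemma \ref{lem:scales}, $t'h+H\lesssim\sigma'^2/\nu'\lesssim|\dot s'|/(1+s'_+)$. This is the first term in \eqref{volterra}.

For $l\ge1$, \eqref{NBabs} lets us replace $c$ by $\re c$, which changes $\Xi$ by $O(1)$. We may then regard $l$ as binomial, with mean $j\varpi=m/h$, and $n=i-l$ as negative binomial given $l$, with mean $(l+\re c)H$ and variance $(l+\re c)Hh$. Thus
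\[
\E\big[1+\Xi^2;\,l\ge1\big]\lesssim1+\frac{j\varpi}{h^2(1-\varpi)}+j\varpi\lesssim1+\frac m{h-\alpha}.
\]
Because $H(z_0^2-1)\le\frac12$, the negative binomial generating function gives $\E[i^2z_0^{2i}\mid l]\lesssim(lh)^2e^{Clh/\ell'}$. Averaging over $l$ and using $h,m\lesssim\ell'$, we get $\E[i^2z_0^{2i};\,l\ge1]\lesssim m(h+m)$. By the Cauchy--Schwarz inequality and \eqref{hbounds}, the terms with $l\ge1$ are bounded by a constant times
\[
\sqrt{m(h+m)}\,\Big(1+\sqrt{\frac m{h-\alpha}}\Big)\lesssim\ell'e^{-\theta\dd/8}(1+s'_+)^{1/2}(1+\dd^{-1/2}).
\]
This is the second term in \eqref{volterra}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:front}]
Fix $\lambda$ as in the last two lemmas and put $K=\max(1,2C_0/c_0)$. Let $g=\exp(s_2(s_1-s)_+)$, where $s_1,s_2\ge1$ will be chosen below. Then $g$ is non-decreasing in $\tau$ and $1\le g\le e^{s_2(s_1+S)}$. Put $e_j=p_j-\psi_j$. We claim that for a large constant $C_*\ge1$,
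\begin{equation}\label{claim}
|e_j|<C_*\,g\,w_j
\end{equation}
at all admissible times. For $j>M$ we have $y_j\ge0$ and $|e_j|=1-\psi_j\le w_j/2$. For $j\le M$, as $\tau\to-\infty$ we have $p_j\to0$ and $y_j\to j-M-1<0$, so \eqref{claim} holds initially. Suppose that $\tau$ is the first admissible time at which equality holds for some $j\le M$.

Assume first that $j\ge K\ell$. Since $\dot e=\cL e+\cL\psi-\dot\psi$, Lemma \ref{lem:super} gives
\[
\frac{d}{d\tau}|e_j|\le C_*g\Big(\dot w_j-\frac{c_0}2j(1+|y_j|)w_j\Big)+C_0\,j(1+|y_j|)w_j<C_*g\,\dot w_j,
\]
provided $C_*>2C_0/c_0$. As $g$ is non-decreasing, this contradicts the choice of $\tau$.

Assume next that $j<K\ell$. Then $\psi_j\lesssim w_j$ and $e^{-\lambda s}\lesssim w_j$. For $\tau'\le\tau$ and all $i$ we have $|p_i(\tau')|\le3C_*g'e^{\lambda y_i'}$, so Lemma \ref{lem:volterra} applies with $\mathcal{U}=3C_*g'e^{-\lambda s'}$. It yields
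\[
\frac{|p_j(\tau)|}{C_*gw_j}\lesssim\int_{-\infty}^\tau\left[\frac{|\dot s'|}{1+s'_+}+\frac{\nu'e^{-\theta\dd/8}(1+\dd^{-1/2})}{(1+s'_+)^{1/2}}\right]\frac{g'}{g}\,e^{-\lambda(s'-s)}\,d\tau',
\]
with a constant independent of $s_1$, $s_2$ and $C_*$. Here $s'\ge s$ and $g'\le g$. We use $s'$ as the variable in the first term and $\dd$ in the second.

The times with $s'\ge s_1$ contribute $O(s_1^{-1/2})$. At times with $s'\le s_1$ we have $g'/g=e^{-s_2(s'-s)}$, and $\dd\lesssim s_1(s'-s)$ by Lemma \ref{lem:scales}(i). So for fixed $s_1$ their contribution tends to zero uniformly as $s_2\to\infty$. We choose $s_1$ and then $s_2$ so that $|p_j|\le\frac12C_*gw_j$, and then $C_*$ so that $\psi_j<\frac12C_*w_j$. This gives $|e_j|<C_*gw_j$, again a contradiction.
\end{proof}

\section{Asymptotics: proofs of Theorems \ref{th:bulk}, \ref{th:edge} and \ref{th:weak}}\label{sec:asym}

We begin with the bulk, where one comparison for real $a$ is enough.

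\begin{proof}[Proof of Theorem \ref{th:bulk}]
For $a>0$ the rates $B_j$ increase with $a$. By the monotone coupling of birth and death chains, $Q(t;a)=\PP(\Lambda>t)$ is non-increasing in $a$. For $a=1$, Lemma \ref{lem:int} shows that $\Lambda$ has the $\mathrm{Beta}(M+1,\kappa+1)$ law. Hence for $0<a\le1$, by Bernstein's inequality,
\[
0\le1-Q(t;a)\le\PP\big(\mathrm{Binomial}(N+1,t)\ge M+1\big)\le\exp\Big(-\frac{f^2}{2(\sigma^2+f)}\Big)=:\varepsilon .
\]
Take an open rectangle $\mathcal{R}$, with closure in $\re a>-\theta$, that contains $[\frac12,1]$ and the given compact set. The function $1-Q(t;\cdot)$ is analytic, and Proposition \ref{prop:front} bounds it by a constant $C\ge1$ on $\overline{\mathcal{R}}$. The two-constants theorem \cite[Section 4.3]{Ra} gives $|1-Q(t;a)|\le C\varepsilon^{\eta(a)}$, where $\eta(a)$ is the harmonic measure of $[\frac12,1]$ in $\mathcal{R}\setminus[\frac12,1]$, extended by $1$ on the segment. This is bounded below on compact subsets of $\mathcal{R}$, and Theorem \ref{th:dual} completes the proof.
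\end{proof}

Now let $a>0$ and fix a time $\tau$. Let $J$ be the chain that starts from $0$ at time $\tau$, runs in the direction of \emph{decreasing} time with birth rates $\sB_j$ and death rates $\sD_j$, and is absorbed at $M+1$. It is the Siegmund dual \cite{Si} of the chain in Theorem \ref{th:dual}. By \eqref{peq}, $p$ evaluated along $J$ is a bounded martingale, and $p_j\to0$ as $\tau'\to-\infty$ for $j\le M$. So $p_j(\tau')$ is the absorption probability from state $j$ at time $\tau'$, and
\[
1-Q(t)=\PP(J\text{ is absorbed}).
\]
Let $\tau_n$ be the time at which $s=n$. Let $E_{n,R}$ be the event that $J$ reaches the level $R\ell(\tau)$ during $[\tau_n,\tau]$.

\begin{lemma}\label{lem:local}
Let $a>0$. Along any sequence with $M\to\infty$ on which $\tau$ is admissible and $s(\tau)$ is bounded, we have for all large $n$
\[
\limsup_{R\to\infty}\,\limsup_{M\to\infty}\,\big|1-Q(t)-\PP(E_{n,R})\big|\lesssim\frac1n .
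\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:scales}(i), $\tau-\tau_n\lesssim n$, so $\ell$ varies on $[\tau_n,\tau]$ by a factor bounded in terms of $n$. When $J$ reaches $R\ell(\tau)$, the corresponding $y_j$ therefore tends to infinity with $R$. By Proposition \ref{prop:front}, the probability that $E_{n,R}$ occurs without absorption tends to zero with $R$. Conversely, $R\ell(\tau)\le M$ for large $M$ by Lemma \ref{lem:scales}(ii). It remains to show that absorption after $J$ has passed $\tau_n$ has probability $O(1/n)$.

Consider the interval $\mathcal{T}$ of times with $n/2\le s\le n$. There $\ell\gtrsim n$ for large $M$, because $f\le2\sigma^2$ if $t\ge\frac12$, while $2\sigma^2+f\ge M+1$ if $t\le\frac12$. So $|\dot s|\asymp\ell$ on $\mathcal{T}$, and $\int_{\mathcal{T}}\ell\asymp n$.

Let $\varphi(y)=(6+y^2)^{-1/2}$ and $\varphi_j=\varphi(y_j)$. Taylor's formula gives
\[
P_+\nabla^+\varphi_j+P_-\nabla^-\varphi_j=y\varphi_y+\varphi_{yy}+O(\varphi/\ell),\qquad y\varphi_y+\varphi_{yy}\le-\varphi/6 .
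\]
With \eqref{Bbounds} and $(1+|y|)|\varphi_y|\lesssim\varphi$, this shows that $(\cL\varphi)_j-\dot\varphi_j\le(-\theta j/7+C\ell)\varphi_j$ for $j\le M$ and $n$ large. Where $j\lesssim\ell$ we have $\varphi_j\lesssim1/n$. Hence
\[
(\cL\varphi)_j-\dot\varphi_j\le-\theta j\varphi_j/8+O(\ell/n),
\]
and Dynkin's formula yields $\E\int_{\mathcal{T}}J\varphi_J\mathbf{1}_{J\le M}\lesssim1$.

If $y_j\ge-n/4$ then $j\varphi_j=\ell(y_j+s)\varphi_j\gtrsim\ell$. So there is a time in $\mathcal{T}$ at which $\PP(J\le M,\ y_J\ge-n/4)\lesssim1/n$. From a state with $y_j<-n/4$ the absorption probability is $O(e^{-\lambda n/4})$ by Proposition \ref{prop:front}. This proves the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:edge}]
We first consider a sequence along which $s_x\to s_0\in\mathbb{R}$. With $\sigma_*^2=M\kappa/N\to\infty$ we have $s_x=(M-Nt)/\sigma_*$. It follows that $\sigma/\sigma_*\to1$ and $s(\tau)\to s_0$, and that $\tau$ is admissible for a suitable $S$.

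Let $a>0$. The interval $[\tau_n,\tau]$ has length $O(n/\ell)\to0$. On it $\ell\sim\sigma_*$, $-\dot s\sim\sigma_*$, and $t\kappa\sim\sigma_*^2$ by \eqref{ident}. Uniformly for $j=X\sigma_*$ with $X$ bounded,
\begin{align*}
\sB_j-\sD_j&=\theta j(j-f)+at\kappa+O(j+1)=\sigma_*^2\big(\theta X(X-s)+a+o(1)\big),\\
\sB_j+\sD_j&=\sigma_*^3\big(2\theta X+o(1)\big).
\end{align*}
So when $s$ is used as time, the drift and variance of $J/\sigma_*$ converge to those of \eqref{sde}, and its jumps tend to zero. Equation \eqref{sde} has a pathwise unique solution up to explosion, by the Yamada--Watanabe criterion. The diffusion approximation theorem \cite[Chapter 7, Theorem 4.1]{EK}, applied up to the exit from a bounded interval, then shows that the limit points of $\PP(E_{n,R})$ lie between the probabilities that $X$ reaches $R+1$ and $R-1$ by time $n$. Letting $R\to\infty$ and then $n\to\infty$ in Lemma \ref{lem:local}, we obtain $Q(t;a)\to F_a(s_0)$.

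By Proposition \ref{prop:front} the functions $Q(t;\cdot)$ are locally bounded on $\re a>-\theta$. Vitali's theorem shows that they converge locally uniformly there, and the limit is the analytic extension of $F_a(s_0)$.

Passing to the limit in Theorem \ref{th:bulk} gives $|F_a(s_0)-1|\le Ce^{-\eta s_0^2}$ for $s_0>0$. If instead $s_x\to\infty$, then $f\to\infty$, and $f/\sigma\to\infty$ by monotonicity in $t$, so $Q\to1$ by Theorem \ref{th:bulk}. We have now shown convergence along every sequence with $s_x\to s_0\in[-S,\infty]$. Hence the limit is continuous in $s_0$, and $Q(t;a)=F_a(s_x)+o(1)$ uniformly.

It remains to expand \eqref{R0}. The asymptotics of the Barnes function give, locally uniformly in $\re u>-1$,
\[
\prod_{j=1}^n\frac{\Gamma(j+u)}{\Gamma(j)}=\frac{G(n+1+u)}{G(n+1)G(1+u)}=\frac{(2\pi)^{u/2}}{G(1+u)}\Big(\frac ne\Big)^{un}n^{u^2/2}\big(1+O(1/n)\big).
\]
For $\beta=2$ we take $u=a$. For $\beta=1$ we separate even and odd $j$ in $\Pi_n$ and take $u=a,a-\frac12,-\frac12$. For $\beta=4$ we use the duplication formula and take $u=\frac a2,\frac{a+1}2,\frac12$. In each case
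\[
\Pi_n(a)=C_\beta(a)\,(\theta n/e)^{an}\,n^\omega\big(1+O(1/n)\big).
\]
Therefore
\[
R_\gamma(0)=C_\beta(a)\,\mu^{aM}(1-\mu)^{a\kappa}\,\big(M(1-\mu)\big)^\omega\big(1+O(M^{-1}+\kappa^{-1})\big).
\]
Since $ab=a\kappa+2\omega$, inserting this into \eqref{dual} gives \eqref{edge}.
\end{proof}

For $a=k$, the substitution $\lambda_i=\mu-\sigma_*\xi_i/N$ in \eqref{jacobi} and Laplace's method identify $F_k$ with the Gaussian largest eigenvalue distribution. The monotonicity in $a$ then gives $F_a\ge F_{\lceil a\rceil}>0$ for $a>0$, as stated in the introduction.

\begin{proof}[Proof of Theorem \ref{th:weak}]
Here $f\to v-\kappa$ and $\sigma^2\to v$, so Proposition \ref{prop:front} and Lemma \ref{lem:local} apply with a suitable $S$. Let $a>0$ and use $r=M(1-t')$ as time. The birth rate of $J$ is exactly $\theta(j+c)(j+b)/r$, and the death rate is $\theta j(M+1-j)/(M-r)\to\theta j$. The time $\tau_n$ corresponds in the limit to the solution of $r-\kappa=n\sqrt{1+r}$, which tends to infinity with $n$.

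The event $E_{n,R}$ involves finitely many states and a bounded interval of $r$, on which the rates converge uniformly. Lemma \ref{lem:local} therefore gives $Q\to\widetilde F_{a,\kappa}(v)$, and Vitali's theorem extends this to $\re a>-\theta$. Finally, $R_\gamma(0)\sim\Pi_\kappa(a)(\theta M)^{-a\kappa}$ and $(1-|x|^2)^{-ab}=(M/v)^{a\kappa+2\omega}$, so the result follows from \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gin}]
For fixed $M$ and $N\to\infty$, the matrix $A/\sqrt\mu$ converges in law to $Z$. By \eqref{edge} with real exponents on either side of $\re\gamma$, the variables $|\det(x-A/\sqrt\mu)|^{\gamma}$ are uniformly integrable. Hence $\mu^{-aM}R_\gamma(\sqrt\mu\,x)\to\E|\det(x-Z)|^\gamma$.

The errors in Theorems \ref{th:bulk} and \ref{th:edge} are uniform in $N\ge2M$, so we may let $N\to\infty$ in both. With $t=\mu|x|^2$, the argument of $F_a$ tends to $\sqrt M(1-|x|^2)$, and
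\[
(1-t)^{-ab}\to e^{aM|x|^2},\qquad \Big(\frac{1-\mu}{1-t}\Big)^{a\kappa}\to e^{aM(|x|^2-1)},\qquad \frac{f^2}{\sigma^2+f}\to\frac{(M+1-M|x|^2)^2}{M+1}.
\]
For $|x|\le1$ the last limit is at least $M(1-|x|^2)^2$. Both statements follow.
\end{proof}

\end{document}
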